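\documentclass[a4paper,openany]{amsbook}
\usepackage{amsmath,amssymb,stmaryrd,a4wide}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\ptw}{{\text{\P}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{{\smallint}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\U}{\nm{U}}
\newcommand{\K}{\nm{K}}
\newcommand{\Set}{\nm{Set}}
\newcommand{\Nat}{\nm{Nat}}
\newcommand{\Size}{\nm{Size}}
\newcommand{\Glue}{\nm{Glue}}
\newcommand{\Weld}{\nm{Weld}}
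\newcommand{\type}{\ \nm{type}}
\newcommand{\dv}{\backslash}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\title{A Short Soundness Proof for Parametric Dependent Type Theory
in Bridge/Path Cubical Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}

This report gives a short proof that ParamDTT, the type theory with parametric
quantifiers of Nuyts, Vezzosi and Devriese \cite{NVD17}, is sound in bridge/path
cubical sets (Theorem~\ref{thm:main}). The model is due to Nuyts \cite{Nuy17}. We
cover the rules validated there, including the eliminators at all three
modalities, $\Glue$, $\Weld$ and sizes. The only result we import is the standard
presheaf model of type theory \cite{Hof97}.

The original proof develops a calculus of morphisms of categories with families
(CwFs) and a chain of five adjoint functors. The leftmost functor, which gives the
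shape $\sh\Gamma$ of a context, is not a morphism of CwFs. Yet every type former
has to be carried through it, because a code in context $\Gamma$ is decoded in
$\sharp\sh\Gamma$. We use neither the calculus, nor the chain, nor the shape of a
context. Three observations replace them.
\begin{enumerate}
\item A modality only recolours the cube at which a type is evaluated. If the
quotient in an existential type is defined one fibre at a time, it is visibly stable
under substitution, and one recolouring gives its eliminator at every modality
(Lemma~\ref{lem:shape}).
\item No type former has a parametric argument. Its arguments are therefore
classified by a discrete presheaf, over which every type has a code. This puts all
type formers in the universe at once (Lemma~\ref{lem:codes}).
\item Raw terms can be evaluated without consulting the context or its modalities.
Independence of derivations, weakening and substitution then come from a single
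equation (Lemma~\ref{lem:raw}).
\end{enumerate}
The argument also settles the two conjectures of \cite{Nuy17}. The semantic
substitution property, assumed there in \S5.3.3, is part of
Theorem~\ref{thm:main}. Pathhood irrelevance, proposed in \S5.3.8 to recover the
unrestricted reflection rule, is false, and that rule fails in the model
(Proposition~\ref{prop:counter}). Throughout, ParamDTT therefore has the restricted
reflection rule that version~2 of \cite{Nuy17} proves.

The model builds on work of Atkey, Ghani and Johann \cite{AGJ14} and of Bernardy,
Coquand and Moulin \cite{BCM15}. Its closest later treatments are Nuyts's extended
report \cite{Nuy18a}, which adds a general theory of robust fibrancy (see also
\cite{Nuy18b}), and the multimodal framework of \cite{GKNB21,Nuy20}, which changes
the syntax to one with locks. Several of our tools are borrowed. Reading
discreteness as constancy of functions out of an interval, and the resulting proof
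for $\Pi$-types, are known \cite{BM20,ND24}. So is the stability of the discrete
replacement under substitution \cite{Nuy17,Nuy18b}. Performing a construction in its
generic context is the method of Voevodsky and of Lumsdaine and Warren \cite{LW15}.
Interpreting raw terms before typing them goes back to Streicher and Aczel
\cite{Str91,Acz99}, and our environments, indexed by all later stages, resemble
P\'edrot's presentation of presheaves \cite{Ped20}.

Chapter~\ref{ch:psh} fixes notation for presheaf models, and Chapter~\ref{ch:bp}
introduces bridge/path cubes and the modalities. Chapter~\ref{ch:disc} treats
discrete types and their universe. Chapter~\ref{ch:sem} interprets ParamDTT.

\chapter{The standard presheaf model}\label{ch:psh}

\section{Types and sections}
Assume Grothendieck universes $\Set_0\in\Set_1\in\cdots$, with $\IN$ and the base
category in $\Set_0$. For a presheaf $X$, we write $\gamma\varphi$ for the
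restriction of $\gamma\in X(W)$ along $\varphi:V\to W$. We also view $\gamma$ as a
map $\yo W\to X$ from the representable presheaf.

A \textbf{type over} $X$ is a presheaf $T$ on the category of elements of $X$, with
fibres $T(W,\gamma)$. It has \textbf{level} $\ell$ if the fibres lie in $\Set_\ell$;
all our types have a level. We write $X.T$ for the total presheaf and $T[h]$ for the
pullback along $h:Y\to X$. A \textbf{proposition} is a type with fibres contained in
$\{\star\}$, or equivalently a subpresheaf of $X$. A construction is
\textbf{natural} if it commutes with pullback on the nose.

We use the following from \cite{Hof97}. Presheaves, types and sections form a CwF
with natural, level-preserving $\Pi$-types, $\Sigma$-types, extensional identity
types and natural numbers. An element of $(\Pi AB)(W,\gamma)$ is a section of $B$
over $\yo W.A[\gamma]$. In particular, we may reason in extensional type theory.

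\section{Glueing and welding}\label{sec:gw}
We recall two constructions from \cite{CCHM18,OP18,Nuy17}. Let $P$ be a proposition
and $A$ a type over $X$, and let $T$ be a type over $X.P$.

Given $f:T\to A$ over $X.P$, form
$\Sigma(a:A).\Sigma(t:\Pi PT).\Pi(p:P).\,f(t\,p)=a$. At $\gamma\in P$, the map
$(a,t,\star)\mapsto t\,\star$ is a bijection onto $T(W,\gamma)$ that respects
restriction. Replace these fibres by $T(W,\gamma)$, and call the result $\Glue$.
Pairing and the first projection give $\nm{glue}(a,t)$ and $\nm{unglue}$, with their
$\beta$- and $\eta$-laws. Over $P$ we have $\Glue=T$, $\nm{glue}(a,t)=t$ and
$\nm{unglue}=f$.

Given $f:A\to T$ over $X.P$, let $\Weld(W,\gamma)$ be $T(W,\gamma)$ if
$\gamma\in P$, and $A(W,\gamma)$ otherwise. Restrict as in $T$ or $A$, applying $f$
on entering $P$. The map $\nm{weld}:A\to\Weld$ is $f$ over $P$ and the identity
elsewhere. Levelwise, $X.\Weld$ is the pushout of $X.A\leftarrow X.P.A\to X.P.T$.
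So a section of a type over $X.\Weld$ amounts to sections over $X.A$ and $X.P.T$
that agree over $X.P.A$. Both constructions are natural.

\chapter{Bridge/path cubical sets}\label{ch:bp}

\section{Cubes}
A \textbf{cube} $W$ is a finite set of names, each coloured as a bridge ($\IB$) or a
path ($\IP$). A \textbf{face map} $\varphi:V\to W$ assigns to each name of $W$ an
element of $V\sqcup\{0,1\}$, and never assigns a path name to a bridge name. Face
maps compose by substitution. From now on, presheaves are taken over this category.
They are the \textbf{bridge/path cubical sets}. A \textbf{bridge cube} has no path
names, and the \textbf{vertices} of $W$ are the maps $()\to W$ from the empty cube.

\section{Modalities as recolourings}
The modalities are $\ptw\le\id\le\sharp$ (pointwise, continuous, parametric). The
composite $\mu\circ\nu$ is $\nu$, unless $\nu=\id$, when it is $\mu$. Let $W^\ptw$
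be $W$ with every name a path, let $W^\id=W$, and let $W^\sharp$ be $W$ with every
name a bridge. These are functors that leave the underlying assignments unchanged,
and $(W^\mu)^\nu=W^{\mu\circ\nu}$. For $\mu\le\nu$, the identity on names is a
natural face map $W^\nu\to W^\mu$. We call restriction along it
\textbf{recolouring}.

Put $(\sharp X)(W)=X(W^\sharp)$, and let $\iota:X\to\sharp X$ be recolouring. A
presheaf $K$ is \textbf{colour-blind} if $\sharp K=K$. Examples are $\sharp X$ and
$\yo(W^\ptw)$. Recolouring acts on such a $K$ as the identity, so for a type $T$
over $K$ we can define
\[ (\mu T)(W,\gamma)=T(W^\mu,\gamma). \]
This is natural for maps of colour-blind presheaves. We have
$\mu(\nu T)=(\mu\circ\nu)T$, and recolouring gives maps $\mu T\to\nu T$ for
$\mu\le\nu$. We call $T$ colour-blind if $\sharp T=T$.

For $T$ over $\sharp X$, we abbreviate $X.T[\iota]$ to $X.T$. A
\textbf{$\mu$-section} of $T$ is a section of $(\mu T)[\iota]$ over $X$. Note that
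\begin{equation}\label{eq:ext}
\sharp(X.\mu T)=(\sharp X).(\sharp\circ\mu)T.
\end{equation}

\begin{lemma}\label{lem:blind}
The following correspondences are natural in $X$.
\begin{enumerate}
\item For colour-blind $K$, maps $X\to K$ correspond to maps $\sharp X\to K$, and
they are determined by their values on bridge cubes.
\item For $T$ over $\sharp X$, the $\ptw$-sections of $T$ correspond to the sections
of $T$ over $\sharp X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A map $f:X\to K$ commutes with recolouring, so it equals $\sharp f\circ\iota$.
A map $g:\sharp X\to K$ does too, so it equals $\sharp(g\circ\iota)$.

(2) Send a section $s$ over $\sharp X$ to $(W,\gamma)\mapsto s(W^\ptw,\iota\gamma)$.
Send a $\ptw$-section $t$ to the section whose value at
$\gamma\in(\sharp X)(W)$ is $t(W^\sharp,\gamma)\in T(W^\ptw,\gamma)$, recoloured to
$W$. These are inverse because $s$ and $t$ commute with recolouring.
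\end{proof}

\chapter{Discreteness}\label{ch:disc}

\section{Definition}
For $i\notin W$, let $\pi:(W,i:\IP)\to W$ be the projection. It has a section
$(r/i)$ for each $r\in W\sqcup\{0,1\}$.

\begin{definition}
A \textbf{path} in $T$ over $\gamma\in X(W)$ is an element
$p\in T((W,i:\IP),\gamma\pi)$. It is \textbf{degenerate} if $p=p(0/i)\pi$. A type is
\textbf{discrete} if all its paths are degenerate. A presheaf is discrete if it is
so as a type over the terminal presheaf.
\end{definition}

Write $\IP$ also for the presheaf $\yo(i:\IP)$, so that $\IP(W)=W\sqcup\{0,1\}$.
Since $\yo(W,i:\IP)\cong\yo W\times\IP$, the paths over $\gamma$ are the elements of
$(\IP\to T)(W,\gamma)$. Hence $T$ is discrete if and only if, in the internal type
theory, \emph{every function $\IP\to T$ is constant}.

\section{A model in discrete types}
\begin{theorem}\label{thm:disc}
Propositions are discrete. Discrete types are closed under pullback, $\Sigma$,
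$\Glue$, $\Weld$ and $\ptw$. The type $\Pi AB$ is discrete whenever $B$ is. In
particular, discrete types form a CwF with $\Pi$-, $\Sigma$- and identity types.
\end{theorem}
\begin{proof}
Propositions and pullbacks are immediate from the definition. For $\Pi$ and $\Sigma$
we argue internally. Given $h:\IP\to\Pi AB$ and $a:A$, the function
$\lambda i.\,h\,i\,a:\IP\to B\,a$ is constant, so $h$ is constant. Given
$h:\IP\to\Sigma AB$, its first component is constant, say with value $a$. Its second
component is then a function $\IP\to B\,a$, and is constant too.

Up to isomorphism, $\Glue$ is built from these formers. As $\gamma$ and $\gamma\pi$
are restrictions of each other, both or neither lie in $P$, so a path in $\Weld$ is
a path in $T$ or in $A$. Finally $(W,i:\IP)^\ptw=(W^\ptw,i:\IP)$, so a path in
$\ptw T$ is a path in $T$.
\end{proof}

Let $W_\IB$ be $W$ with its path names deleted, and let $(\flat X)(W)$ be the image
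of $X(W_\IB)\to X(W)$. Every face map $V\to W_\IB$ factors through $V_\IB$, so
$\flat X$ is a subpresheaf of $X$. It is discrete and has the same bridge cubes as
$X$. If $X$ is discrete, then deleting path names one at a time shows $\flat X=X$.
We conclude:

\begin{lemma}\label{lem:flat}
If $X$ is discrete, then every map $X\to K$ lands in $\flat K$, and sections over
$X$ that agree on bridge cubes are equal. \qed
\end{lemma}

\section{The shape of a type}
For $T$ over $X$, let $\sim$ be the equivalence relation on $T(W,\gamma)$ generated
by
\[ p(r/i)\sim p(0/i)\qquad\text{for paths $p$ over $\gamma$ and $r\in\IP(W)$}. \]
Restriction along $\varphi$ sends this generator to the one given by the path
$p(\varphi,i/i)$ and by $r\varphi$. So the quotients form a type $\sh T$. The fibre
at $\gamma$ is defined from $T[\gamma]$ alone, so $\sh$ is natural.

The type $\sh T$ is discrete. Indeed, let $p$ be a path over $\gamma$. Renaming $i$
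to a fresh $j$ and weakening by $i$ gives a path $p'$ over $\gamma\pi$ in direction
$j$, and $p=p'(i/j)\sim p'(0/j)=p(0/i)\pi$.

\begin{lemma}\label{lem:shape}
Let $T$ be a type over $\sharp X$, let $q:X.\nu T\to X.\nu\sh T$ be the quotient
map, and let $C$ be a discrete type over $X.\nu\sh T$. Then every section $c$ of
$C[q]$ descends to a unique section of $C$.
\end{lemma}
\begin{proof}
As $q$ is surjective, it suffices to show that $c$ respects the generators of
$\sim$. Let $\gamma\in X(W)$, and let $p$ be a path in $T$ over
$(W^\nu,\iota\gamma)$. The identity on names is a face map
$(W,i:\IP)^\nu\to(W^\nu,i:\IP)$. Restricting $p$ along it gives a path $p'$ in
$\nu T$ with $p'(r/i)=p(r/i)$ for all $r$. The class of $p$ is degenerate, hence so
is $q(\gamma\pi,p')$. Thus $c(\gamma\pi,p')$ is a path in $C$, and it is degenerate.
Its restrictions $c(\gamma,p(r/i))$ and $c(\gamma,p(0/i))$ are therefore equal.
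\end{proof}

\section{Universes}
Following Hofmann and Streicher \cite{HS97}, let $\cU_\ell(W)$ be the set of
discrete level $\ell$ types over $\yo(W^\ptw)$, with restriction by pullback. This
is a colour-blind presheaf of level $\ell+1$. Let $\cF\subseteq\cU_0$ consist of the
colour-blind propositions.

\begin{proposition}\label{prop:univ}
Maps $X\to\cU_\ell$ correspond naturally to discrete level $\ell$ types over
$\sharp X$. Maps $X\to\cF$ correspond to colour-blind propositions over $\sharp X$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:blind}(1) we may consider maps $c:\sharp X\to\cU_\ell$. An element
$\gamma\in(\sharp X)(W)$ is also a map $\yo(W^\ptw)\to\sharp X$. Send a type $T$ to
$c(\gamma)=T[\gamma]$. Send $c$ to the type with fibres
$T(W,\gamma)=c(\gamma)(W,\id)$. This $T$ satisfies
$T(V,\gamma\varphi)=c(\gamma)(V,\varphi)$ for all $\varphi:V\to W^\ptw$, which
supplies its restriction maps and shows $T[\gamma]=c(\gamma)$. The two assignments
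are thus inverse. A type is discrete, of level $\ell$, or a colour-blind proposition
exactly when all the $T[\gamma]$ are.
\end{proof}

We identify the two sides, and speak of a \textbf{type on} $X$ and a \textbf{face
on} $X$. Define the discrete presheaves
\[ \U_\ell=\flat\cU_\ell,\qquad \IF=\flat\cF,\qquad \II=\flat\IP. \]
Then $\sharp\U_\ell=\cU_\ell$, $\sharp\IF=\cF$ and $\sharp\II=\IP$. So a
$\sharp$-section of $\U_\ell$ is an arbitrary type on $X$. An ordinary section is a
type on $X$ that lands in $\U_\ell\subseteq\cU_\ell$, and we call it a
\textbf{code}. The same applies to faces.

\chapter{Semantics of ParamDTT}\label{ch:sem}

\section{The syntax and the theorem}
A context is a list of variables $x^\mu:A$ and face hypotheses $P$. The context
$\mu\dv\Gamma$ arises by replacing each modality $\nu$ in $\Gamma$ by $\mu\dv\nu$,
where
\[ \id\dv\nu=\nu,\qquad \mu\dv\ptw=\ptw,\qquad
   \sharp\dv\nu=\id\ \text{ and }\ \ptw\dv\nu=\sharp\ \text{ for }\nu\ne\ptw. \]
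Inspection gives $\nu\le\mu\circ(\mu\dv\nu)$. The judgement $\Gamma\vdash T\type$
means that $\sharp\dv\Gamma\vdash T:\U_\ell$ for some $\ell$. A context may be
extended by a type, or by $P$ with $\sharp\dv\Gamma\vdash P:\IF$. A variable $x^\mu$
is a term if $\mu\le\id$. Universes are cumulative, and definitional equality
$\equiv$ is a congruence with the conversion rule. Variables may be added and
modalities in the context lowered. A term $\mu\dv\Gamma\vdash u:A$ may be
substituted for $x^\mu:A$.

Every other typing rule introduces a term former $\K$ and has the form
\begin{equation}\label{eq:rule}
\frac{\mu_k\dv(\Gamma,\Theta_k)\vdash t_k:T_k\qquad(k=1,\dots,n)}
     {\Gamma\vdash\K(t_1,\dots,t_n):T},
\end{equation}
possibly with equations or face entailments as side conditions. The bound variables
and faces $\Theta_k$, and the type $T_k$, are built from the earlier arguments. As
usual when interpreting raw syntax \cite{Str91,Hof97}, terms are fully annotated:
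the types that parametrize a rule are among the $t_k$. The rules are listed in
Sections~\ref{sec:core}--\ref{sec:size}. There we abbreviate a premise to
$\Theta\vdash t:_\mu T$, omit $\mu=\id$, and leave most type premises implicit.

\begin{theorem}[Soundness]\label{thm:main}
ParamDTT has an interpretation, independent of derivations, with the following
properties.
\begin{enumerate}
\item A context $\Gamma$ is interpreted as a bridge/path cubical set $\sem\Gamma$, a
type $T$ in $\Gamma$ as a discrete type $\sem T$ over $\sharp\sem\Gamma$, and a term
of type $T$ as a section of $\sem T[\iota]$.
\item Definitionally equal terms have equal interpretations.
\item A term $\mu\dv\Gamma\vdash u:A$ induces a $\mu$-section $u^\mu$ of $\sem A$.
Substituting $u$ for $x^\mu:A$ is interpreted by pullback along
$(\id,u^\mu):\sem\Gamma\to\sem{\Gamma,x^\mu:A}$.
\end{enumerate}
Moreover, the type $0=_\Nat1$ has no closed inhabitant.
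\end{theorem}

The interpretation is assembled from one \textbf{operation} for each rule
\eqref{eq:rule}. Given a presheaf $X$ and $\mu_k$-sections $s_k$ of $T_k$ over
$X.\Theta_k$ that satisfy the side conditions, the operation returns a section
$\K(s_1,\dots,s_n)$ of $T$ over $X$, naturally in $X$. Here $\Theta_k$, $T_k$ and $T$
are read semantically, as types and faces built from the $s_k$. A variable $x^\mu:A$
in $\Theta_k$ extends the presheaf by $\mu A$.

For a type former it is enough to construct a type, by the next lemma. Its hypothesis
holds for every type former and face former of ParamDTT.

\begin{lemma}\label{lem:codes}
Suppose that a natural construction turns $\mu_k$-sections of types $T_k$ over
$X.\Theta_k$ into a level $\ell$ type on $X$, and that no $\mu_k$ is $\sharp$. Then
the result is always a code. Likewise, a face so constructed is a section of $\IF$.
\end{lemma}
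\begin{proof}
Let $G_0$ be terminal, and let $G_k$ be $G_{k-1}$ extended by the iterated product
of $\mu_kT_k$ over $\Theta_k$. Here $\Theta_k$ and $T_k$ are built from the generic
arguments over $G_{k-1}$, and evaluation gives the $k$th generic argument. Each
$\mu_kT_k$ is discrete, so $G_n$ is discrete by Theorem~\ref{thm:disc}. By
Lemma~\ref{lem:flat}, the type $G_n\to\cU_\ell$ constructed from the generic
arguments lands in $\U_\ell$. Any arguments over $X$ are the pullback of the generic
ones along a map $X\to G_n$. By naturality, the resulting type factors through
$G_n$. The proof for faces is the same.
\end{proof}

\section{The interpretation function}
In this section we assume the operations given. They are supplied in the next three.

\subsection{Evaluation}
An \textbf{environment} $\rho$ over $W$ gives, for each variable $x$, an arbitrary
function $\rho_x$ from pairs $(V,\varphi:V\to W^\ptw)$ to $\bigcup_\ell\Set_\ell$.
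The colours of $W$ play no role in this. Environments restrict by composing
assignments: $(\rho\psi)_x(V,\varphi)=\rho_x(V,\psi\varphi)$.

Such a function $r$ \textbf{represents} an element $a\in T(W^\mu,\gamma)$ if
$r(V,\varphi)=a\varphi$ for all face maps $\varphi:V\to W^\mu$. Its other values are
unconstrained. Setting them to $\emptyset$ gives a canonical representative
$\bar a$.

We define a set $\sem t(W,\rho)$ for every raw term $t$, by recursion on $t$. Put
$\sem x(W,\rho)=\rho_x(W,\id)$. For $t=\K(t_1,\dots,t_n)$, take $X=\yo W$ and define
successively
\begin{equation}\label{eq:eval}
s_k(\varphi,a_1,\dots,a_m)=\sem{t_k}\bigl(V^{\mu_k},\
(\rho\varphi)[x_1\mapsto\bar a_1,\dots,x_m\mapsto\bar a_m]\bigr)
\end{equation}
for $(\varphi,a_1,\dots,a_m)\in(X.\Theta_k)(V)$, where the $x_j$ are the variables
of $\Theta_k$. If at some stage this is not a legitimate input of the operation, put
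$\sem t(W,\rho)=\emptyset$. Otherwise put
$\sem t(W,\rho)=\K(s_1,\dots,s_n)(W,\id)$.

Let $\hat t\rho$ be the function $(V,\varphi)\mapsto\sem t(V,\rho\varphi)$. For a raw
substitution $\sigma$, let $\hat\sigma\rho$ be the environment
$x\mapsto\widehat{\sigma(x)}\rho$.

\begin{lemma}\label{lem:raw}
We have $\sem{t\sigma}(W,\rho)=\sem t(W,\hat\sigma\rho)$.
\end{lemma}
\begin{proof}
By induction, the value of a term depends only on the entries for its free
variables. Now use induction on $t$. For a variable, the claim is the definition. In
\eqref{eq:eval}, choose the $x_j$ fresh for $\sigma$. Then $\hat\sigma$ commutes with
updating them, and $\hat\sigma(\rho\varphi)=(\hat\sigma\rho)\varphi$. So both sides
produce the same $s_k$.
\end{proof}

\subsection{Contexts, types and terms}
We define $\sem\Gamma$, partially, by recursion on $\Gamma$. An element
$\gamma\in\sem\Gamma(W)$ will have a component at the cube $W^\mu$ for each variable
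$x^\mu$. We say that $\rho$ represents $\gamma$ if each $\rho_x$ represents the
corresponding component. Every $\gamma$ has a representative, and if $\rho$
represents $\gamma$ then $\rho\varphi$ represents $\gamma\varphi$.

\begin{definition}
Suppose that $\sem\Gamma$ is defined. A raw term $t$ \textbf{denotes} a section $s$
in $\Gamma$ if $\sem t(W,\rho)=s(\gamma)$ whenever $\rho$ represents
$\gamma\in\sem\Gamma(W)$. It \textbf{describes} a type or face
$s:\sem\Gamma\to\cU_\ell$ if this equation holds whenever $W$ is a bridge cube.

The empty context is interpreted as the terminal presheaf. If $A$ describes a type
$\sem A$, then $\sem{\Gamma,x^\mu:A}=\sem\Gamma.\mu\sem A$. If $P$ describes a face
$\sem P$, then $\sem{\Gamma,P}=\sem\Gamma.\sem P$.
\end{definition}

A term denotes at most one section of a given type. By Lemma~\ref{lem:blind}(1), it
describes at most one type. A term that denotes a code also describes it.

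\begin{lemma}\label{lem:div}
Suppose that one of $\sem\Gamma$ and $\sem{\mu\dv\Gamma}$ is defined.
\begin{enumerate}
\item Both are defined, and they have the same bridge cubes with the same
representatives. So raw terms describe the same types and faces in both.
\item If $u$ denotes a section of $\sem A$ in $\mu\dv\Gamma$, then there is a
$\mu$-section $u^\mu$ of $\sem A$ over $\sem\Gamma$ such that $\hat u\rho$ represents
$u^\mu(\gamma)$ whenever $\rho$ represents $\gamma$. In particular,
$u^\mu(\gamma)=\sem u(W^\mu,\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use induction on $\Gamma$. Division only exchanges $\id$ and $\sharp$, and
$W^\id=W^\sharp$ for a bridge cube $W$.

(2) Recolour each component of $\gamma\in\sem\Gamma(W)$ along
$\nu\le\mu\circ(\mu\dv\nu)$. This gives $\gamma^\mu\in\sem{\mu\dv\Gamma}(W^\mu)$,
naturally in $W$, with $\iota\gamma^\mu=\iota\gamma$. A representative of an element
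also represents its recolourings, so $\rho$ represents $\gamma^\mu$. If $u$ denotes
$s$, put $u^\mu(\gamma)=s(\gamma^\mu)$. For $\varphi:V\to W^\mu$ we get
$\sem u(V,\rho\varphi)=s(\gamma^\mu\varphi)=u^\mu(\gamma)\varphi$.
\end{proof}

Say that $\sigma$ \textbf{realizes} a map $h:\sem\Delta\to\sem\Gamma$ if
$\hat\sigma\rho$ represents $h(\delta)$ whenever $\rho$ represents $\delta$.

\begin{lemma}\label{lem:subst}
Let $\sigma$ realize $h$. If $t$ denotes or describes $s$ in $\Gamma$, then $t\sigma$
denotes or describes $s[h]$ in $\Delta$. If $\sem{\Gamma,\Theta}$ is defined, then
$\sem{\Delta,\Theta\sigma}$ is its pullback along $h$, and $\sigma$, extended by the
identity, realizes the induced map.

The identity substitution realizes the projections
$\sem{\Gamma,\Theta}\to\sem\Gamma$ and the recolourings
$\sem{\Gamma,x^\mu:A}\to\sem{\Gamma,x^\nu:A}$ for $\mu\le\nu$. For $u$ as in
Lemma~\ref{lem:div}, the substitution $[u/x]$ realizes $(\id,u^\mu)$.
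\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:raw}, and the second follows by induction on
$\Theta$. The examples hold because $\hat x\rho=\rho_x$, and by
Lemma~\ref{lem:div}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given the operations]
We show by induction on derivations that a well-formed $\Gamma$ has $\sem\Gamma$
defined; that if $\Gamma\vdash t:T$, then $T$ describes a type and $t$ denotes a
section of it; and that equal terms denote the same section. These statements do not
mention derivations, and they give (1) and (2).

Context formation and conversion follow from Lemma~\ref{lem:div}(1). Weakening,
lowering of modalities and substitution follow from Lemma~\ref{lem:subst}, which
also gives (3). A variable $x^\mu$ with $\mu\le\id$ denotes its component,
recoloured to $W$. Cumulativity is the inclusion $\U_k\subseteq\U_\ell$.

Consider a rule \eqref{eq:rule}. By Lemma~\ref{lem:div}(2), its premises give
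$\mu_k$-sections $S_k$ over $\sem\Gamma.\Theta_k$. Let $\rho$ represent $\gamma$.
The environment in \eqref{eq:eval} represents $(\gamma\varphi,a_1,\dots,a_m)$, so
$s_k$ is the pullback of $S_k$ along $\gamma:\yo W\to\sem\Gamma$. The $s_k$ are
therefore legitimate inputs, and by naturality $\K(t_1,\dots,t_n)$ denotes
$\K(S_1,\dots,S_n)$. This proves congruence as well.

We have used that the raw expressions $\Theta_k$, $T_k$ and $T$ describe their
semantic readings. They are built by substitution and by term formers whose rules
are treated earlier in the list below, so this follows from those rules and
Lemma~\ref{lem:subst}. Types are formed in $\sharp\dv\Gamma$, which is harmless since
our type formers only use data over $\sharp X$. By Lemma~\ref{lem:div}(2), a term
substituted for a variable of modality $\nu$ contributes its value at $W^\nu$. We
point out the cases where this matters.

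It remains to give the operations and check the equations. The final assertion then
holds because $0=_\Nat1$ describes the empty proposition over the terminal presheaf.
\end{proof}

\section{Core typing rules}\label{sec:core}

\subsection{Universes}
A discrete presheaf of level $\ell$ is a type on every $X$, and it is a code by the
case $n=0$ of Lemma~\ref{lem:codes}. This interprets $\U_\ell:\U_{\ell+1}$ and
$\II,\IF:\U_0$.

\subsection{Quantifiers}
From $A:\U_\ell$ and $x^{\sharp\dv\mu}:A\vdash B:\U_\ell$ one forms $\Pi^\mu(x:A).B$
and $\Sigma^\mu(x:A).B$ in $\U_\ell$. For $\mu=\sharp$ these are written $\forall$
and $\exists$. By \eqref{eq:ext}, $B$ is a type over
$(\sharp X).(\sharp\circ\mu)A$. Pull it back to $(\sharp X).\mu A$ by recolouring,
and define over $\sharp X$
\[ \Pi^\mu AB=\Pi(\mu A)B,\qquad
   \Sigma^\mu AB=\Sigma(\mu A)B\quad(\mu\ne\sharp),\qquad
   \exists AB=\sh\,\Sigma(\sharp A)B. \]
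These are discrete by Chapter~\ref{ch:disc}, hence codes by Lemma~\ref{lem:codes}.

\subsection{Functions}
Abstraction takes $x^\mu:A\vdash b:B$. Application takes $f:\Pi^\mu(x:A).B$ and
$a:_\mu A$, and has type $B[a/x]$. The pullback of $\Pi^\mu AB$ along $\iota$ is the
ordinary product of $B[\iota]$ over $(\mu A)[\iota]$, so we use ordinary abstraction
and application. The $\beta$- and $\eta$-laws are inherited, since the $\mu$-section
induced by a variable $x^\mu$ is its own component.

\subsection{Pairs}
For $a:_\mu A$ and $b:B[a/x]$, the pair $(a,b)$ is the ordinary pair, or its class if
$\mu=\sharp$. The eliminator has premises
\[ z^\nu:\Sigma^\mu(x:A).B\vdash C\type,\qquad
   x^{\nu\circ\mu}:A,\ y^\nu:B\vdash c:C[(x,y)/z],\qquad
   p:_\nu\Sigma^\mu(x:A).B, \]
and type $C[p/z]$. An element of $\nu\,\Sigma(\mu A)B$ at $W$ is a pair of elements
of $A$ at $(W^\nu)^\mu$ and of $B$ at $W^\nu$. So
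\[ X.\nu\,\Sigma(\mu A)B\cong X.(\nu\circ\mu)A.\nu B, \]
and the value of $(x,y)$ at $W^\nu$ is this pair, or its class. Hence $c$ is a
section of $C$ over $X.\nu\Sigma^\mu AB$: directly if $\mu\ne\sharp$, and by
Lemma~\ref{lem:shape} if $\mu=\sharp$. The operation evaluates this section at $p$.
The $\beta$-law holds by construction, and naturality by uniqueness of descent.

For $\mu\ne\sharp$ there are also projections. These are the ordinary ones, except
that $\nm{fst}^\ptw$ takes $p:_\sharp\Sigma^\ptw(x:A).B$. Its first component lies in
$\sharp\ptw A=\ptw A$, and we recolour it to $A$. The $\ptw$-section induced by
$\nm{fst}^\ptw p$ is then the first component itself. So $\nm{snd}^\ptw p$ has type
$B[\nm{fst}^\ptw p/x]$, and the $\beta$- and $\eta$-laws are inherited.

\subsection{Identity types}
From $A:\U_\ell$ and $a,b:A$ one forms $a=_Ab$ in $\U_\ell$. Interpret it as the
proposition over $\sharp X$ that holds at $\gamma\in X(W^\sharp)$ when
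$a(\gamma)=b(\gamma)$. It is colour-blind, so all modalities fix it. It only uses
values on bridge cubes, so it makes sense for $\sharp$-sections $a,b$ too. For those,
its pullback to $X$ is the extensional identity type of $(\sharp A)[\iota]$.

This interprets $\nm{refl}\,a$ for $a:_\sharp A$, and uniqueness of identity proofs.
The eliminator $\nm J$ has premises $a,b:_\sharp A$ and
\[ y^\sharp:A,\ w^\nu:a=_Ay\vdash C\type,\qquad e:_\nu a=_Ab,\qquad
   c:C[a/y,\nm{refl}\,a/w], \]
and type $C[b/y,e/w]$. As $e$ forces $a=b$, the operation can return $c$, which gives
the $\beta$-law. The reflection rule is
\begin{equation}\label{eq:refl}
\frac{\sharp\dv\Gamma\vdash a,b:A\qquad\Gamma\vdash e:a=_Ab}
     {\sharp\dv\Gamma\vdash a\equiv b:A}.
\end{equation}
Here $e$ shows that $a$ and $b$ agree on bridge cubes. The context $\sharp\dv\Gamma$
has no parametric variables, so $\sem{\sharp\dv\Gamma}$ is discrete by
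Theorem~\ref{thm:disc}. Now apply Lemma~\ref{lem:flat}.

\section{Internal parametricity}

\subsection{The interval and faces}
The set $\II(W)$ consists of $0$, $1$ and the bridge names of $W$. This interprets
$0,1:\II$. For $i,j:\II$, the face $i\doteq j$ is the proposition $i=_\II j$. The
faces $\top$, $\bot$, $P\wedge Q$ and $P\vee Q$ are computed levelwise. All are
sections of $\IF$ by Lemma~\ref{lem:codes}.

Entailment $P\Rightarrow Q$ is generated from the face hypotheses by the lattice
laws, the laws of equality, and $(0\doteq1)\Rightarrow\bot$. These hold at every
cube, so entailment implies inclusion. Hence $P\Leftrightarrow Q$ gives $P\equiv Q$.
Also $\top\Rightarrow i\doteq j$ gives $i\equiv j$, because $\II\to\sharp\II$ is
injective.

A system $(P\,?\,a\mid Q\,?\,b)$ takes terms under $P$ and under $Q$ that agree under
$P\wedge Q$, where $\top\Rightarrow P\vee Q$. Then $X$ is the union of $X.P$ and
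$X.Q$, so the two sections have a unique common extension. Under $\bot$ the presheaf
is empty, and every type has exactly one section.

An equation may also be checked under all face unifiers. These are the substitutions
that merge interval variables with each other or with $0,1$ so as to make the
hypotheses on them true. A merged variable gets the least of the modalities involved.
By Lemma~\ref{lem:subst}, each unifier realizes a map into $\sem\Gamma$. We have
$\ptw\II\subseteq\II\subseteq\IP$, so any $\gamma$ lies in the image of the unifier
that merges exactly what has equal values at $\gamma$. These maps are thus jointly
surjective, and the rule is sound.

\subsection{Glueing and welding}
The formation rules have premises $P:\IF$, $A:\U_\ell$ and $P\vdash T:\U_\ell$. In
addition, $\Glue$ takes $P\vdash f:_\ptw T\to A$, and $\Weld$ takes
$P\vdash f:_\ptw A\to T$. By Lemma~\ref{lem:blind}(2), $f$ is a function over
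$\sharp(X.P)=(\sharp X).P$. We can therefore apply Section~\ref{sec:gw} over
$\sharp X$. The results are discrete by Theorem~\ref{thm:disc}, hence codes by
Lemma~\ref{lem:codes}, and they equal $T$ when $P$ holds.

The term $\nm{glue}(a,t)$ takes $a:A$ and $P\vdash t:T$ with $P\vdash f\,t\equiv a$.
The term $\nm{unglue}\,b$ takes $b:\Glue$, and $\nm{weld}\,a$ takes $a:A$. These
operations and their equations are those of Section~\ref{sec:gw}, pulled back to $X$.

The eliminator for $\Weld$ has premises $y^\nu:\Weld\vdash C\type$, $b:_\nu\Weld$ and
\[ P,\,y^\nu:T\vdash d:C,\qquad x^\nu:A\vdash c:C[\nm{weld}\,x/y],\qquad
   P,\,x^\nu:A\vdash c\equiv d[f\,x/y], \]
and type $C[b/y]$. Since $P$ is colour-blind, $\nu\Weld$ is the weld of $\nu A$ and
$\nu T$ along the map that applies $f$ at $W^\nu$. That map and the corresponding
constructor are the values of $f\,x$ and $\nm{weld}\,x$ at $W^\nu$. The pushout
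property therefore combines $c$ and $d$ into a section of $C$, which we evaluate at
$b$. The result is $d[b/y]$ when $P$ holds, and $c[a/x]$ when $b$ is
$\nm{weld}\,a$.

\subsection{The path degeneracy axiom}
For $p:_\sharp\forall(i:\II).A$, with $i$ not free in $A$, the axiom $\nm{degax}\,p$
asserts $p=\lambda i.\,p\,0$. As $\sharp\II=\IP$, the type of $p$ is interpreted as
$\IP\to A$. So the axiom says precisely that $A$ is discrete.

\section{Sizes and natural numbers}\label{sec:size}

\subsection{Natural numbers}
Interpret $\Nat$ as the constant presheaf $\IN$. It is discrete and $\nu\Nat=\Nat$.
So zero, successor and induction on a variable of any modality are the standard ones.

\subsection{Sizes}
Let $\cN(W)$ be the set of functions from the vertices of $W$ to $\IN$, and put
$\Size=\flat\cN$. A map $X\to\cN$ is just a function $X(())\to\IN$. It is a section
of $\Size$ exactly when it takes the same value at both ends of every
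$\gamma\in X(i:\IP)$. We define $0$, the successor ${\uparrow}n$ and the maximum
$m\sqcup n$ at each vertex, where their equations hold.

For $P:\IF$ and $P\vdash n:\Size$, let $\nm{fill}(P\,?\,n)$ be $n$ at the vertices in
$P$ and $0$ at the others. If $\gamma\in X(i:\IP)$, then $P(\gamma)$ is degenerate.
So either $\gamma$ lies in $P$, or neither end does. In both cases the two ends get
the same value. Clearly $\nm{fill}(P\,?\,n)=n$ when $P$ holds. The codiscreteness
rule says that sizes which are equal under $i\doteq0\vee i\doteq1$ are equal. It is
sound because every vertex satisfies this face.

For $m,n:\Size$, let $m\le n$ be the colour-blind proposition that holds at a cube
when it holds at all its vertices. Its rules give reflexivity, transitivity,
$0\le n$, $m\le m\sqcup n$, $n\le m\sqcup n$, and monotonicity of $\uparrow$ and
$\nm{fill}$. Each is checked at a vertex, where it is a fact about $\IN$.

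\subsection{The fixpoint rule}
Given $n^\nu:\Size\vdash A\type$ and
\[ f:\Pi^\nu(n:\Size).\bigl(\Pi^\nu(m:\Size).({\uparrow}m\le n)\to A[m/n]\bigr)\to A, \]
we need a section $s=\nm{fix}^\nu f$ of $A$ over $X.\nu\Size$ with
$s(n)=f\,n\,(\lambda m.\lambda e.\,s(m))$. Let $Y_k\subseteq X.\nu\Size$ be the
subpresheaf where $n<k$ at every vertex. Then $Y_0$ is empty and the $Y_k$ exhaust
$X.\nu\Size$. If $n$ lies in $Y_{k+1}$ and ${\uparrow}m\le n$, then $m$ lies in
$Y_k$. The right-hand side of the equation over $Y_{k+1}$ therefore uses $s$ only
over $Y_k$. By induction there is a unique solution over each $Y_k$, and these
solutions are compatible. Their union is the unique solution, and uniqueness makes it
natural.

This completes the proof of Theorem~\ref{thm:main}.

\section{The unrestricted reflection rule}
The unrestricted rule has $\Gamma$ in place of $\sharp\dv\Gamma$ in \eqref{eq:refl}.
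It is sound at every type $A$ for which recolouring $A\to\sharp A$ is injective,
since $e$ says that $a$ and $b$ have the same recolouring. This injectivity is the
\textbf{pathhood irrelevance} that \cite{Nuy17} conjectures for all definable types.

\begin{proposition}\label{prop:counter}
Pathhood irrelevance fails for a definable type, and the unrestricted reflection rule
is unsound in the model.
\end{proposition}
\begin{proof}
Let $\mathbf1$ be the type $0=_\Nat0$, with element $\nm{tt}$. For $i,k:\II$, let
$B(i,k)$ be the weld of $\Sigma(n:\II).\,n=_\II i$ with $\mathbf1$, over the face
$k\doteq0\vee k\doteq1$ and along the constant function. Put
$E(i)=\exists(k:\II).B(i,k)$. In the context $\Gamma=(i^\sharp:\II)$ we have the
terms $a_0=(0,\nm{tt})$ and $a_1=(1,\nm{tt})$ of $E(i)$. In $\sharp\dv\Gamma$ we have
\[ p=\lambda k.\,\bigl(k,\nm{weld}\,(i,\nm{refl}\,i)\bigr):\forall(k:\II).E(i), \]
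with $p\,0\equiv a_0$ and $p\,1\equiv a_1$. Applying \eqref{eq:refl} to
$\nm{degax}\,p$ gives $\sharp\dv\Gamma\vdash a_0\equiv a_1$. Hence
$\Gamma\vdash\nm{refl}\,a_0:a_0=a_1$.

Now $\sem\Gamma=\IP$. Consider the fibre of $\Sigma(\sharp\II)B$ over a cube $V$ at
which $i$ is a path name $j$. If $k$ is a name, an element of $B(i,k)$ would give
$n\in\II(V)$ equal to $j$, which is impossible. The fibre therefore consists of
$(0,\star)$ and $(1,\star)$ only. This applies to $V=(j:\IP)$ and to
$V=(j:\IP,\,l:\IP)$. So every path over $j\in\IP(j:\IP)$ is degenerate, and the
quotient identifies nothing in that fibre. Thus $a_0$ and $a_1$ differ at $j$,
although by soundness their recolourings agree.
\end{proof}

The proposition concerns this model. It does not decide whether the unrestricted rule
is consistent.

\end{document}
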